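# The approximation numbers of an arbitrary composition operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the approximation numbers of every composition operator $C_\varphi$ on the Hardy spaces $H^p$, $1<p<\infty$, and on the standard weighted Bergman Hilbert spaces of the disc. On $H^2$,
$$\log\frac1{a_n(C_\varphi)}\quad\text{equals}\quad \inf_K\Big\{\frac n{\operatorname{Cap}K}+\frac12\int\log\frac{g(w,\varphi(0))}{N_\varphi(w)}\,d\omega_K(w)\Big\}$$
up to an error that is at most logarithmic in the main term. Here $g$ is the Green function, $N_\varphi$ is the Nevanlinna counting function, and $\omega_K$ is the Green equilibrium measure of the compact set $K$. Nothing is assumed about $\varphi$. We deduce that the possible decay rates on $H^2$ are exactly the log-convex ones, and we find the sharp constant for lens maps and other maps with corners.

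## 1. Introduction

Let $\varphi$ be a nonconstant holomorphic self-map of the unit disc $\mathbb D$, and let $C_\varphi f=f\circ\varphi$. The approximation numbers of an operator $T$ are $a_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}$.

Write $y(z)=1-|z|^2$ and let $dA$ be normalized area measure. We consider $C_\varphi$ on $H^p$, $1<p<\infty$, and on the spaces $\mathcal D_\alpha$, $\alpha\ge1$, with norm
$$\|f\|^2=|f(0)|^2+\int_{\mathbb D}|f'|^2y^\alpha\,dA .$$
Up to equivalent norms, $\mathcal D_1=H^2$, $\mathcal D_2$ is the Bergman space $A^2$, and the spaces with $\alpha>1$ are all the standard weighted Bergman spaces.

### Previous results

Shapiro [17] characterized compactness of $C_\varphi$ through the Nevanlinna counting function, and Luecking and Zhu [12] did the same for the Schatten classes. For the individual numbers $a_n=a_n(C_\varphi)$, general results were known at the two ends of the scale.

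* **Exponential decay.** Li, Queffélec and Rodríguez-Piazza [10], building on work of Widom, proved that $a_n^{1/n}\to e^{-1/\operatorname{Cap}\varphi(\mathbb D)}$. When $\|\varphi\|_\infty=1$, this says only that $a_n^{1/n}\to1$.
* **At most polynomial decay.** El-Fallah and El Ibbaoui [3] characterized the property $a_n\asymp1/h(n)$, for increasing $h$ such that $h(x)/x^A$ decreases for some $A$.

Between these ends, two-sided estimates were known for special symbols. For lens maps, $\log(1/a_n)\asymp\sqrt n$ [6, 8, 11]. For the cusp map, $\log(1/a_n)\asymp n/\log n$ [9]. Queffélec and Seip [14] found the exact constant for a class of sharp cusps. For the corner map $\varphi(z)=(1+(1-z)^\theta)^{-1}$, $0<\theta<1$, on $H^2$ they proved
$$e^{-\pi(1-\theta)\sqrt{2n/\theta}}\lesssim a_n\lesssim e^{-\pi(1-\theta)\sqrt{n/(2\theta)}}. \tag{1}$$

The question of which decay rates occur was taken up in [8], by analogy with Hankel operators. Queffélec and Seip realized, up to constants, every decreasing null sequence with $s_{n^2}\gtrsim s_n$.

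### The formula

Let $\rho(z,w)=|z-w|/|1-\bar wz|$, $g=\log(1/\rho)$, and $G\sigma(z)=\int g(z,w)\,d\sigma(w)$. For compact $K\subset\mathbb D$, the Green capacity is given by $1/\operatorname{Cap}K=\min\int G\sigma\,d\sigma$, over probability measures $\sigma$ on $K$. If $\operatorname{Cap}K>0$, the minimizer is the equilibrium measure $\omega_K$. The capacity of a Borel set is the supremum of the capacities of its compact subsets.

Counting multiplicities, put $N_\alpha(w)=\sum_{\varphi(z)=w}(\log1/|z|)^\alpha$, and define
$$Q(w)=\frac12\log\frac{g(w,\varphi(0))^\alpha}{N_\alpha(w)}\ \text{ for }\mathcal D_\alpha,\qquad Q(w)=\frac1p\log\frac{g(w,\varphi(0))}{N_1(w)}\ \text{ for }H^p,$$
with $Q(\varphi(0))=0$. Littlewood's inequality $N_1\le g(\cdot,\varphi(0))$ and the bound $N_\alpha\le N_1^\alpha$ give $0\le Q\le\infty$. For $x\ge0$ set
$$\Phi(x)=\inf\Big\{\frac x{\operatorname{Cap}K}+\int Q\,d\omega_K:\ K\subset\mathbb D\text{ compact},\ \operatorname{Cap}K>0\Big\}. \tag{2}$$
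This function is finite, nonnegative, nondecreasing and concave.

**Theorem 1.** *Let $\varphi$ be any nonconstant holomorphic self-map of $\mathbb D$, acting on $\mathcal D_\alpha$ with $\alpha\ge1$ or on $H^p$ with $1<p<\infty$. There is a constant $C$, depending only on $\varphi$ and the space, such that for all $n\ge1$ and $0<\varepsilon\le\frac12$,*
$$\varepsilon^{C}e^{-\Phi((1+\varepsilon)n)}\le a_n(C_\varphi)\le\varepsilon^{-C}e^{-\Phi((1-\varepsilon)n)}, \tag{3}$$
*and*
$$\Big|\log\frac1{a_n(C_\varphi)}-\Phi(n)\Big|\le C\log\big(2+\Phi(n)-\Phi(n/2)\big). \tag{4}$$

The logarithmic error in (4) already occurs for $\varphi(z)=rz$ (see §6).

**Corollary 2.**

(a) *If $C_\varphi$ is compact, then $\log(1/a_n)\sim\Phi(n)$.*

(b) *If $a_{2n}\gtrsim a_n$, then $a_n\asymp e^{-\Phi(n)}$.*

(c) *With $\Psi(x)=\inf_{s>0}\big(s+x/\operatorname{Cap}\{Q<s\}\big)$, we have $\frac12\Psi(x)\le\Phi(x)\le\Psi(x)$ for $x>0$.*

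(d) *$\Phi(x)/x\to1/\operatorname{Cap}\varphi(\mathbb D)$ as $x\to\infty$. This recovers the formula of [10] on these spaces.*

(e) *If $C_\varphi$ is compact on $H^2$, then $a_{2n}(C_\varphi;A^2)\le a_n(C_\varphi;H^2)^{2+o(1)}$, with equality for univalent $\varphi$.*

The comparison theorem of [7] gives the inequality in (e) with exponent $\frac12$ in place of $2$.

By Theorem 1, $(a_n)$ is always close to a log-convex sequence. This is the only restriction.

**Theorem 3.** *Let $(s_n)$ be positive, nonincreasing and log-convex, with $s_1=1$. There is $\varphi$ such that $C^{-1}s_n\le a_n(C_\varphi;H^2)\le Cs_n$ for all $n$, where $C$ is absolute. Consequently:*

(i) *A sequence $t_n\to\infty$ satisfies $t_n\sim\log(1/a_n(C_\varphi;H^2))$ for some $\varphi$ if and only if it is asymptotic to a concave sequence.*

(ii) *Every positive nonincreasing sequence with $s_{2n}\gtrsim s_n$ is comparable to $a_n(C_\varphi;H^2)$ for some $\varphi$.*

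Formula (2) can also be evaluated in concrete cases.

**Theorem 4.** *Let $\varphi$ map $\mathbb D$ conformally onto a Jordan domain $\Omega\subset\mathbb D$ with $\partial\Omega\cap\partial\mathbb D=\{\xi_1,\dots,\xi_k\}$, $k\ge1$. Suppose that near $\xi_j$ the boundary consists of two regular $C^2$ arcs, which divide the angle $\pi$ into positive angles $\pi\beta_j,\pi\theta_j,\pi\beta_j'$, the middle one occupied by $\Omega$. Put $\Gamma=\sum_j\theta_j/(\beta_j\beta_j')$, and let $\gamma=\alpha/2$ for $\mathcal D_\alpha$ and $\gamma=1/p$ for $H^p$. Then*
$$a_n(C_\varphi)=\exp\big(-2\pi\sqrt{\gamma n/\Gamma}+O(\log n)\big).$$

So the exponent in the upper bound of (1) is the true one. The lens map $\frac{(1+z)^\theta-(1-z)^\theta}{(1+z)^\theta+(1-z)^\theta}$ satisfies, on $H^2$,
$$a_n=\exp\Big(-\frac{\pi(1-\theta)}{2\sqrt\theta}\sqrt n+O(\log n)\Big).$$

### Method

Blaschke products have long been used for such problems [4, 5, 6, 14]. The functional in (2) is a Green analogue of the Mhaskar–Saff functional, and we use weighted Fekete points; see [16] for both. Separating Fekete points by a Markov-type inequality is an idea of Kővári and Pommerenke.

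Here the weight is rough, its support may reach the circle, and the estimates must hold at every rate of decay. We handle this by bounding each error in terms of the potential at an individual Fekete point, never in terms of $n$. The upper bound also needs a division lemma for Bergman spaces (Lemma 9). The method relies on subharmonicity of $N_\alpha$, and we make no claim for $\alpha<1$.

## 2. Admissible weights

The constants $c,C>0$ may change from line to line. They never depend on $n,m,\varepsilon,\eta$, or on the points and Blaschke products chosen. Blaschke products are finite and may include a unimodular factor.

Put $\tau_a(\zeta)=(a+\zeta)/(1+\bar a\zeta)$ and $D(a,r)=\{z:\rho(z,a)<r\}$. Let $d\lambda=y^{-2}dA$ be the Möbius invariant measure. We use two standard facts of potential theory [16].

* **(P1)** If $G\mu\le1$, then $\mu(E)\le\operatorname{Cap}E$ for every Borel set $E$.
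* **(P2)** $G\omega_K\le1/\operatorname{Cap}K$ on $\mathbb D$, with equality on $K$ outside a set of capacity zero.

Call a Borel function $W:\mathbb D\to[0,1]$, $W\not\equiv0$, **admissible** if there are $M\ge1$ and $0<r_0\le\frac14$ such that
$$W(a)\le M\int_0^{2\pi}W(\tau_a(re^{i\vartheta}))\,\frac{d\vartheta}{2\pi}\qquad(a\in\mathbb D,\ 0<r\le r_0). \tag{5}$$
This condition is Möbius invariant. For $0<r\le r_0$ it implies:

* **(W1)** $W\ge W(a)/M$ on a subset of $\partial D(a,r)$ of positive length.
* **(W2)** $\int_{D(a,r)}W\,d\lambda\ge r^2W(a)/M$.

In §§2–4, $W$ is any admissible weight, $Q=\frac12\log(1/W)$, and $\Phi$ is defined by (2). By (W2), $Q$ is bounded on some compact set of positive area, so $\Phi$ is finite. For a compactly supported probability measure $\sigma$, put
$$I(x,\sigma)=x\sup_{\mathbb D}G\sigma+\int Q\,d\sigma .$$
Then $\Phi(x)=\inf_KI(x,\omega_K)$.

**Lemma 5.** *Let $h$ be holomorphic for $|\zeta|<R$, with $h(0)=1$ and $|h|\le e^u$, where $u\ge1$. Suppose that $\min_{|\zeta|=r}|h|\le L$ for $0<r<R$, where $L\ge1$. Then $|h|\ge\frac12$ for $|\zeta|<R/(10Lu^2)$.*

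*Proof.* The Beurling–Nevanlinna theorem [15, §4.5] says the following. If $v\le1$ is subharmonic for $|\zeta|<R$ and $\inf_{|\zeta|=r}v\le0$ for all $r<R$, then $v(\zeta)\le\frac4\pi\arctan\sqrt{|\zeta|/R}$.

Apply it to $v=u^{-1}\log(|h|/L)$. We obtain $|h|\le e^{4/\pi}L\le4L$ for $|\zeta|<R/u^2$. In that disc, the Schwarz lemma gives $|h(\zeta)-1|\le5Lu^2|\zeta|/R$. ∎

**Lemma 6.** *Fix $p\ge1$. If $h$ is holomorphic and $|h|\le e^u|h(a)|$ in $D(a,\frac14)$, where $u\ge1$, then*
$$|h(a)|^pW(a)\le Cu^4\int_{D(a,1/4)}|h|^pW\,d\lambda .$$

*Proof.* We may assume $a=0$, $h(0)=1$ and $W(0)>0$. Put $W_0=\min(W,W(0))$ and
$$\Theta(z)=(1-4|z|)^2|h(z)|^pW_0(z),\qquad |z|<\tfrac14 .$$
Choose $b$ with $\Theta(b)\ge\frac12\sup\Theta\ge\frac12W(0)$. Then $|h(b)|\ge\frac12$, so $|h|\le e^{2u}|h(b)|$.

Let $d=1-4|b|$ and $R=r_0d/16$. On $D(b,R)$ we have $|z-b|\le2R$, and hence $1-4|z|\ge d/2$. At points of this disc where $W(z)\ge W(b)/M$, we also have $W_0(z)\ge W_0(b)/M$. At such points the inequality $\Theta(z)\le2\Theta(b)$ gives $|h(z)|^p\le8M|h(b)|^p$.

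By (W1), Lemma 5 applies to $h\circ\tau_b/h(b)$. Thus $|h|\ge|h(b)|/2$ on $D(b,cd/u^2)$. By (W2), the integral in the statement is at least
$$cd^2u^{-4}|h(b)|^pW(b)\ge cu^{-4}\Theta(b)\ge cu^{-4}W(0).\qquad∎$$

## 3. An extremal problem for Blaschke products

For a Blaschke product $B$ and $q>0$, put $[B]_q=\sup_{\mathbb D}|B|^qW^{1/2}$. Below, $q$ ranges over a fixed compact subset of $(0,\infty)$.

Given $m\ge1$, the function
$$\prod_{j<k}\rho(z_j,z_k)^q\prod_jW(z_j)^{1/2}$$
on $\mathbb D^m$ has a finite positive supremum. Call $(z_1,\dots,z_m)$ a **$q$-Fekete system** if it attains at least half of this supremum. Its points are distinct and satisfy $W(z_j)>0$. Let $B_j$ be a Blaschke product with zeros $z_k$, $k\ne j$, and put
$$\delta_j=|B_j(z_j)|,\qquad u_j=1+\log(1/\delta_j).$$
Replacing $z_j$ by an arbitrary point shows that
$$[B_j]_q\le2\delta_j^qW(z_j)^{1/2}. \tag{6}$$

**Proposition 7.** (a) *If $\deg B\le m$, then $[B]_q\ge e^{-I(qm,\sigma)}$ for every $\sigma$.*

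(b) *For $m\ge1$ and $0<\eta\le\frac1{20}$, there is $B$ of degree $m-1$ with $[B]_q\le\eta^{-C}e^{-\Phi((1-6\eta)qm)}$.*

*Proof.* For (a), integrate $-\log[B]_q\le q\sum_{B(w)=0}g(\cdot,w)+Q$ against $\sigma$.

For (b), take a $q$-Fekete system of $m$ points and put $e^{-t}=\min_j[B_j]_q$. By (6),
$$q\log(1/\delta_j)+Q(z_j)\le t+\log2\qquad(1\le j\le m). \tag{7}$$
It suffices to prove that $\Phi((1-6\eta)qm)\le t+C\log(1/\eta)$.

*Step 1: separation.* By (6), $|B_j|\le(2\sqrt M)^{1/q}\delta_j$ wherever $W\ge W(z_j)/M$. Also $|B_j|\le1\le e^{u_j}\delta_j$. By (W1) and Lemma 5, $B_j$ has no zero in $D(z_j,2r_j)$, where $r_j=c/u_j^2\le r_0$. So $\rho(z_j,z_k)\ge r_j+r_k$ for $j\ne k$, and the discs $D(z_j,r_j)$ are disjoint.

*Step 2: spreading the points.* Fix $j$, let $R=\eta r_j$, and put
$$E=\{|\zeta|<R:\ W(\tau_{z_j}(\zeta))\ge W(z_j)/M\}.$$
By (W1), $E$ meets each circle $|\zeta|=r$, $0<r<R$, in positive length. Define a probability measure on $E$ by choosing $r$ uniformly in $(0,R)$, and then $\zeta$ uniformly in this intersection. Restrict it to a compact subset of $E$ of mass at least $\frac12$, and renormalize.

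The resulting measure gives mass at most $4h/R$ to every Euclidean disc of radius $h$. Since $g(\zeta,\zeta')\le\log(2/R)+\log^+(R/|\zeta-\zeta'|)$, its Green potential is at most
$$\log\frac2R+\int_0^R\frac{4h}R\,\frac{dh}h=\log\frac2R+4 .$$
Transporting it by $\tau_{z_j}$ gives a probability measure $\sigma_j$ on a compact set $K_j\subset D(z_j,\eta r_j)$, with
$$Q\le Q(z_j)+C\ \text{ on }K_j,\qquad G\sigma_j\le2\log u_j+C\log(1/\eta)\ \text{ on }\mathbb D. \tag{8}$$

*Step 3: the total potential.* Let $\sigma=\sum\sigma_j$ and $K=\bigcup K_j$. Take $z\in K_j$ and $w\in K_k$ with $k\ne j$. Harnack's inequality, applied in each of the disjoint discs $D(z_j,r_j)$ and $D(z_k,r_k)$, gives
$$g(z,w)\le\Big(\frac{1+\eta}{1-\eta}\Big)^2g(z_j,z_k)\le(1+5\eta)\,g(z_j,z_k).$$
We have $\sum_{k\ne j}g(z_j,z_k)=\log(1/\delta_j)$ and $2\log u_j\le\eta u_j+2\log(1/\eta)$. Hence
$$G\sigma\le(1+6\eta)\log(1/\delta_j)+C\log(1/\eta)\quad\text{on }K_j .$$
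Together with (7) and (8), this yields
$$(1-6\eta)\,q\,G\sigma+Q\le t+C\log(1/\eta)\quad\text{on }K. \tag{9}$$

The potential $G\sigma$ is bounded. By (P1), $\operatorname{Cap}K>0$ and $\sigma$ does not charge sets of capacity zero. By (P2),
$$\int G\sigma\,d\omega_K=\int G\omega_K\,d\sigma=\frac m{\operatorname{Cap}K}.$$
Integrating (9) against $\omega_K$ completes the proof. ∎

## 4. Embeddings of Bergman spaces

For $\alpha>-1$, let $A^2_\alpha$ be the space of holomorphic functions in $L^2(y^\alpha dA)$. Let $J:A^2_\alpha\to L^2(Wy^\alpha dA)$ be the inclusion. Thus $J^*J$ is the Toeplitz operator with symbol $W$.

**Theorem 8.** *Let $W$ be admissible. For $n\ge1$, $0<\varepsilon\le\frac12$, and every compactly supported probability measure $\sigma$,*
$$c\,\varepsilon^3e^{-I((1+\varepsilon)n,\sigma)}\le a_n(J)\le\varepsilon^{-C}e^{-\Phi((1-\varepsilon)n)}.$$

### The upper bound

Division by Blaschke products is not uniformly bounded in $A^2_\alpha$. A small proportion of extra zeros gives a substitute.

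**Lemma 9.** *Let $B$ be a Blaschke product and $0<\eta\le\frac1{20}$. There is a closed subspace $V\subset A^2_\alpha$ of codimension at most $(1+C_0\eta)\deg B$, with $C_0$ absolute, such that*
$$\int|f|^2|B|^{-2(1-2\eta)}y^\alpha\,dA\le\eta^{-C}\|f\|^2\qquad(f\in V).$$

*Proof.* We use the identity
$$g(z,w)=\frac12\log\Big(1+\frac{y(z)y(w)}{|z-w|^2}\Big). \tag{10}$$
For $k\ge0$, let $U_k=\{2^{-k-1}<y\le2^{-k}\}$. Call a zero $w$ of $B$ *$k$-deep* if $y(w)<\eta2^{-k}$. Zeros are counted with multiplicity.

Divide the disc into $2^k$ equal sectors $S$, the sectors of level $k$. Let $w_S$ be the point on the bisector of $S$ with $y(w_S)=\frac34 2^{-k}$, and put
$$e_S(z)=\min\big(1,\,4^{-k}|z-w_S|^{-2}\big),\qquad t_S=2^k\sum_{w\in S,\ w\ k\text{-deep}}y(w).$$

Let $z\in U_k$ and let $w\in S$ be $k$-deep. Then $|z-w|\ge2^{-k-3}$ and $|w-w_S|\le C2^{-k}$. Hence $|z-w|\ge c\max(2^{-k},|z-w_S|)$. By (10),
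$$g(z,w)\le C2^ky(w)e_S(z),\qquad g(z,w_S)\ge c\,e_S(z).$$
Also $\sum_Se_S(z)\le C$, summing over level $k$. Therefore, if $C_1$ is a large absolute constant and $m_S=\lfloor C_1t_S\rfloor$, then
$$\sum_{w\ k\text{-deep}}g(z,w)\le\sum_{S\text{ of level }k}m_S\,g(z,w_S)+C\qquad(z\in U_k). \tag{11}$$

Over all levels together, a zero $w$ contributes $\sum_{k:\,2^ky(w)<\eta}2^ky(w)\le2\eta$ to the numbers $t_S$. So the sum of all the $m_S$ is at most $2C_1\eta\deg B$. Let $V$ consist of the functions vanishing on the divisor formed by the zeros of $B$ and all the points $w_S$, with multiplicities $m_S$. Its codimension is as required.

Fix $k$ and put $s_k=(1-\eta^22^{-k})^{1/2}$. Let $Z_k$ consist of the zeros of $B$ that are not $k$-deep, together with the added points of level $k$. Every $w\in Z_k\cup U_k$ satisfies $s_k^2-|w|^2\ge(1-\eta)y(w)$. By (10) and the concavity of $\log(1+x)$,
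$$g(z/s_k,w/s_k)\ge(1-\eta)^2g(z,w)\ge(1-2\eta)\,g(z,w)\qquad(z\in U_k,\ w\in Z_k).$$
Let $P_k$ be the Blaschke product of the disc $\{|z|<s_k\}$ with zeros $Z_k$. The last inequality and (11) give $|P_k|\le C|B|^{1-2\eta}$ on $U_k$.

For $f\in V$, the function $f/P_k$ is holomorphic for $|z|\le s_k$, and has modulus $|f|$ on $|z|=s_k$. Its integral means increase, so
$$\int_{U_k}\frac{|f|^2y^\alpha\,dA}{|B|^{2(1-2\eta)}}\le C2^{-k(1+\alpha)}\int_0^{2\pi}|f(s_ke^{i\vartheta})|^2d\vartheta\le\frac C{\eta^{2(1+\alpha)}}\int_{s_k<|z|<s_{k+1}}|f|^2y^\alpha\,dA .$$
Now sum over $k$. ∎

To prove the upper bound in Theorem 8, take $q=1-2\eta$ and $m=\lceil n/(1+C_0\eta)\rceil$. Let $B$ be given by Proposition 7(b), and $V$ by Lemma 9. Then $\operatorname{codim}V\le(1+C_0\eta)(m-1)<n$, and $W\le[B]_q^2|B|^{-2q}$. Hence
$$a_n(J)\le\|J|_V\|\le\eta^{-C}[B]_q\le\eta^{-C}e^{-\Phi((1-6\eta)qm)}.$$
With $\eta=\varepsilon/(10+C_0)$ we have $(1-6\eta)qm\ge(1-\varepsilon)n$, as required.

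### The lower bound

Take a $(1+\varepsilon)$-Fekete system of $n$ points, and write $I=I((1+\varepsilon)n,\sigma)$. We may assume $I<\infty$. By (6) and Proposition 7(a),
$$\frac1{\delta_j^2W(z_j)}\le4e^{2I}\delta_j^{2\varepsilon}=4e^{2I}e^{-2\varepsilon(u_j-1)}. \tag{12}$$

Let $D_j=D(z_j,\frac12)$. If a point lies in exactly $l$ of these discs, their centres are at mutual distance $\rho\le\frac45$. Each of these centres then has $u_j\ge1+(l-1)\log\frac54\ge l/5$. Thus
$$\sum_ju_j^{-1}\mathbf 1_{D_j}\le5. \tag{13}$$

Put $s=1+\alpha/2>\frac12$ and $\tilde f=|f|y^s$. Then $\|f\|^2=\int\tilde f^2d\lambda$ and $\|Jf\|^2=\int\tilde f^2W\,d\lambda$. Consider the functions
$$f(z)=\sum_{j=1}^nc_jB_j(z)\frac{y(z_j)^s}{(1-\bar z_jz)^{2s}}.$$
Since $\tilde f(z_j)=|c_j|\delta_j$, they form a space of dimension $n$.

Let $k(z,w)=(1-\rho(z,w)^2)^s$. The Forelli–Rudin estimate gives $\int k(z,w)y(w)^{1/2}d\lambda(w)\le Cy(z)^{1/2}$. By Schur's test, $k$ is the kernel of a bounded operator on $L^2(\lambda)$. Moreover,
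$$\tilde f(z)\le\sum_j|c_j|k(z,z_j)\le C\int k(z,w)\sum_j|c_j|\mathbf 1_{D_j}(w)\,d\lambda(w).$$
By Cauchy–Schwarz and (13),
$$\|f\|^2\le C\int\Big(\sum_j|c_j|\mathbf 1_{D_j}\Big)^2d\lambda\le C\sum_ju_j|c_j|^2=C\sum_ju_j\delta_j^{-2}\tilde f(z_j)^2. \tag{14}$$

Let $L\ge1$. If $|f|\le e^{Lu_j}|f(z_j)|$ on $D(z_j,\frac14)$, apply Lemma 6. Otherwise $|f(z_j)|\le e^{-Lu_j}\sup_{D(z_j,1/4)}|f|$, and we apply the mean value inequality. In both cases,
$$\tilde f(z_j)^2\le\frac{C(Lu_j)^4}{W(z_j)}\int_{D_j}\tilde f^2W\,d\lambda+Ce^{-2Lu_j}\int_{D_j}\tilde f^2d\lambda .$$
Insert this in (14) and use (13) again:
$$\|f\|^2\le CL^4\max_j\frac{u_j^6}{\delta_j^2W(z_j)}\,\|Jf\|^2+C\sup_{u\ge1}\big(u^2e^{2u-2Lu}\big)\|f\|^2 .$$
Fix $L$ so large that the last term is at most $\frac12\|f\|^2$. By (12), the maximum is at most $C\varepsilon^{-6}e^{2I}$. Hence $\|Jf\|\ge c\varepsilon^3e^{-I}\|f\|$ on a space of dimension $n$. This proves Theorem 8. ∎

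## 5. Proof of Theorem 1

We prove (3) with the stronger lower bound
$$a_n(C_\varphi)\ge\varepsilon^Ce^{-I((1+\varepsilon)n,\sigma)} \tag{15}$$
for every compactly supported probability measure $\sigma$. Here $I$ is formed with the function $Q$ of §1.

Composing $\varphi$ on the left with a disc automorphism changes $a_n$ by bounded factors. It transports $Q$ by that automorphism and leaves $\Phi$ unchanged. So we assume $\varphi(0)=0$.

**Lemma 10.** *For $\alpha\ge1$, the weight $W(w)=N_\alpha(w)/(\log1/|w|)^\alpha$, with $W(0)=1$, is admissible and is bounded below by a positive constant near $0$.*

*Proof.* Suppose $\varphi$ vanishes to order $l$ at $0$. Every small $w$ has a preimage $z$ with $|z|\le C|w|^{1/l}$. Hence $W\ge c$ on some disc $|w|<3r_0$. As $W\le1$, this gives (5) for $|a|<2r_0$.

Next, $N_\alpha$ has the sub-mean value property on discs avoiding $0$, as in [17]. To see this, let $v_\delta(z)=(\log(1/|z|)-\delta)_+^\alpha$ for $\delta>0$. This function is continuous and subharmonic on $\mathbb D\setminus\{0\}$, and vanishes near the circle. The sum $\sum_{\varphi(z)=w}v_\delta(z)$ is continuous for $w\ne0$. It is subharmonic off finitely many critical values, and hence on all of $\mathbb D\setminus\{0\}$. As $\delta\downarrow0$, it increases to $N_\alpha$.

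If $|a|\ge2r_0$, then $\log1/|w|$ is positive and harmonic on $D(a,2r_0)$. Harnack's inequality and the sub-mean value property give (5) with $M=3^\alpha$. ∎

### The spaces $\mathcal D_\alpha$

For holomorphic $h$,
$$\int|h|^2W(\log1/|w|)^\alpha dA\asymp\int|h|^2Wy^\alpha dA .$$
Indeed, the two weights are comparable away from $0$. Near $0$, use $c\le W\le1$ and the mean value inequality for $h$. The same equivalence holds with $W=1$. The change of variable $w=\varphi(z)$ therefore gives
$$\|f\circ\varphi\|^2\asymp|f(0)|^2+\int|f'|^2N_\alpha\,dA\asymp|f(0)|^2+\|Jf'\|^2 .$$

On Hilbert spaces, $a_n(T)=\inf\{\|T|_V\|:\operatorname{codim}V<n\}$. Since $\|J\|\le1$, it follows that
$$a_{n+1}(C_\varphi)\asymp a_{n+1}(1\oplus J)=a_n(J).$$
The index shift is harmless, because $a_n\ge a_{n+1}$ and, by concavity, $\Phi(x+1)\le\Phi(x)+\Phi(1)$. So Theorem 8 gives (3) and (15).

### The spaces $H^p$

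Let $W$ be the weight of Lemma 10 with $\alpha=1$. Let $\mu_r$ be the image of $d\vartheta/2\pi$ under $\vartheta\mapsto\varphi(re^{i\vartheta})$. For a Blaschke product $B$, put
$$\Lambda(B)=\sup_{\|h\|_{H^2}\le1}\ \sup_{r<1}\int|B|^p|h|^2d\mu_r .$$
The integrals increase with $r$, by subharmonicity.

*Step 1: $a_n(C_\varphi)^p\asymp\inf_{\deg B<n}\Lambda(B)$.* This step follows the method of Fisher, Micchelli and Stessin [4, 5].

Inner–outer factorization gives $\|C_\varphi(Bf)\|_p^p\le\Lambda(B)\|f\|_p^p$. If $P_+$ is the Riesz projection, then $f\mapsto BP_+(\bar Bf)$ projects $H^p$ onto $BH^p$. It has norm at most $C$ and a kernel of dimension $\deg B$. This proves the upper estimate.

For the lower estimate, let $R$ have rank less than $n$, and fix $0<r<1$. The form $\int|B|^p|h|^2d\mu_r$ on $H^2$ is compact and nonzero. A unit maximizer has no zeros, since dividing out a Blaschke factor would increase the form. So the top eigenvalue is simple: otherwise some maximizer would vanish at $0$.

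Let $h_B$ be the unit maximizer with $h_B(0)>0$. It depends continuously on $B$, for locally uniform convergence of $B$. Hence $f_B=Bh_B^{2/p}$ is a unit vector of $H^p$ that is weakly continuous in $B$, and $f_{-B}=-f_B$.

There is an odd continuous map from the unit sphere of $\mathbb C^n$ into the Blaschke products of degree less than $n$ [4]. It sends data at $n$ fixed nodes to the normalized minimal Nevanlinna–Pick interpolant. By the Borsuk–Ulam theorem, $Rf_{B_r}=0$ for some $B_r$ of degree less than $n$. Therefore
$$\|C_\varphi-R\|^p\ge\int|f_{B_r}|^pd\mu_r\ge\int|B_r|^p|h|^2d\mu_{r'}\qquad(r'\le r,\ \|h\|_2\le1).$$
Let $r\to1$ along a sequence for which $B_r$ converges locally uniformly. The limit $B$ is a Blaschke product of degree less than $n$, and $\|C_\varphi-R\|^p\ge\Lambda(B)$.

*Step 2: for $0<\eta\le\frac12$,*
$$c\eta^4[B]_{p(1+\eta)/2}^2\le\Lambda(B)\le C\eta^{-2}[B]_{p(1-\eta)/2}^2. \tag{16}$$

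For $t\ge0$, put $E_th=h'+\frac t2hB'/B$. The subharmonic function $|B|^t|h|^2$ has Laplacian $4|B|^t|E_th|^2$. There are no point masses, because the function is locally bounded. Green's formula and a change of variable (Stanton's formula) give
$$\lim_{r\to1}\int|B|^t|h|^2d\mu_r=|B(0)|^t|h(0)|^2+2\int|B|^t|E_th|^2\,W\log\frac1{|w|}\,dA. \tag{17}$$
Applied to the identity map, this shows that $2\int|B|^t|E_th|^2\log(1/|w|)\,dA\le\|h\|_2^2$. Since $E_p=\eta^{-1}E_{\eta p}-(\eta^{-1}-1)E_0$,
$$|B|^pW|E_ph|^2\le2\eta^{-2}[B]^2_{p(1-\eta)/2}\big(|B|^{\eta p}|E_{\eta p}h|^2+|E_0h|^2\big).$$
With (17) and $W(0)=1$, this proves the upper bound in (16).

For the lower bound, fix $a$ with $B(a)\ne0$. Let $b=\tau_a^{-1}$, $h_1(w)=y(a)^{1/2}/(1-\bar aw)$ and $h_2=bh_1$. Both $h_1$ and $h_2$ are unit vectors, and $E_ph_2-bE_ph_1=b'h_1$. On $D(a,\frac14)$ we have $|b'h_1|^2\asymp y^{-3}$. Use (17) for $h_1$ and $h_2$, and then Lemma 6 with $u=1+\log(1/|B(a)|)$:
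$$\Lambda(B)\ge c\int_{D(a,1/4)}|B|^pW\,d\lambda\ge cu^{-4}|B(a)|^pW(a)\ge c\eta^4|B(a)|^{p(1+\eta)}W(a).$$
This proves (16).

*Step 3.* Let $\Phi_1$ and $I_1$ be the functions attached to $W$ in §2. Those for $H^p$ are $\Phi(x)=\frac2p\Phi_1(px/2)$ and $I(x,\sigma)=\frac2pI_1(px/2,\sigma)$. Steps 1 and 2 with $\eta=\varepsilon$, and Proposition 7(a), give (15). The same steps with $\eta=\varepsilon/10$, and Proposition 7(b), give the upper bound in (3).

### Proof of (4)

Let $\Delta=\Phi(n)-\Phi(n/2)$. By concavity, $|\Phi((1\pm\varepsilon)n)-\Phi(n)|\le2\varepsilon\Delta$ for $\varepsilon\le\frac12$. Take $\varepsilon=1/(2+\Delta)$ in (3). ∎

## 6. Proof of Corollary 2

Part (a) follows from (4).

For (b), apply (3) with $\varepsilon=\frac12$:
$$\Phi(2n)\le\log(1/a_{4n})+C\le\log(1/a_n)+C\le\Phi(3n/2)+C .$$
By concavity, the slope of $\Phi$ at $x$ is $O(1/x)$. So the right side of (4) is bounded.

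For (c), write $\mathcal C(s)=\operatorname{Cap}\{Q<s\}$. Taking $K\subset\{Q<s\}$ in (2) gives $\Phi\le\Psi$. For any $K$, (P1) and (P2) give
$$t-\int Q\,d\omega_K\le\int_0^t\omega_K\{Q<s\}\,ds\le\frac1{\operatorname{Cap}K}\int_0^t\mathcal C(s)\,ds .$$
Hence
$$\int_0^t\mathcal C(s)\,ds\le x\quad\Longrightarrow\quad\Phi(x)\ge t. \tag{18}$$
If $t=\Psi(x)/2>0$, then $t+x/\mathcal C(t)\ge2t$. So $t\,\mathcal C(t)\le x$, and (18) applies.

For (d), $\Phi(x)/x$ decreases to $\inf\{1/\operatorname{Cap}K:\int Q\,d\omega_K<\infty\}$. The integral is finite when $K\subset\varphi(\mathbb D)$, because $Q$ is locally bounded there. Conversely, if it is finite, then $\omega_K$ is carried by $\varphi(\mathbb D)$, and (P1) gives $\operatorname{Cap}K\le\operatorname{Cap}\varphi(\mathbb D)$.

For (e), we have $N_2\le N_1^2$, with equality for univalent $\varphi$. Hence $\Phi_{A^2}(2x)\ge2\Phi_{H^2}(x)$, with equality in that case. Now apply (4). ∎

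**Sharpness of the error.** Let $\varphi(z)=rz$ on $H^2$, with $0<r<1$, so that $a_n=r^{n-1}$. For $|w|=re^{-v}$ with $v>0$, we have $Q(w)=\frac12\log(1+v^{-1}\log\frac1r)$. Proposition 7(a) with $B=z^n$ gives
$$\Phi(n)\ge n\log\frac1r+\inf_{v>0}\Big(nv+\frac12\log\Big(1+\frac{\log(1/r)}v\Big)\Big)\ge n\log\frac1r+\frac12\log n-C .$$
Both sides of (4) are therefore of order $\log n$.

## 7. Proof of Theorem 3

We use a theorem of Bishop [2]. If $\mu$ is a rotation invariant probability measure on $\overline{\mathbb D}$ with $\int\log(1/|z|)\,d\mu<\infty$, then $\mu$ is the distribution of the boundary values of some self-map $\varphi$ with $\varphi(0)=0$. The powers of such a $\varphi$ are orthogonal in $H^2$, so
$$a_{n+1}(C_\varphi)^2=\int|z|^{2n}d\mu\qquad(n\ge0).$$
It remains to approximate a log-convex sequence by moments. Constructions of this kind are known for log-convex radial weights; compare [1].

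Let $F$ be the piecewise linear function on $[0,\infty)$ with $F(n)=2\log(1/s_{n+1})$. It is concave and nondecreasing, and $F(0)=0$.

Put $x_0=0$. Given $x_j$, choose $x_{j+1}$ so that $F$ exceeds its chord over $[x_j,x_{j+1}]$ by a maximum of exactly $1$. Let $\ell_j$ be the affine function extending this chord, and let $x_j^*$ be a point where the maximum is attained. If no such $x_{j+1}$ exists, put $x_{j+1}=\infty$, let $\ell_j$ be the limit of the chords over $[x_j,x]$ as $x\to\infty$, and stop. Each bounded interval contains an integer in its interior, so the intervals cover $[0,\infty)$.

The slopes $\ell_j'$ are nonnegative and nonincreasing. The function $P=\min_j\ell_j$ equals $\ell_k$ on $[x_k,x_{k+1}]$, and $F-1\le P\le F$. By concavity, $\ell_{j\pm1}(x_j^*)\ge F(x_j^*)=\ell_j(x_j^*)+1$. Hence $\ell_{j-1}\ge\ell_j+1$ to the right of $x_j^*$, and $\ell_{j+1}\ge\ell_j+1$ to its left. It follows that $\ell_j\ge P+|j-k|-1$ on $[x_k,x_{k+1}]$. Therefore
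$$e^{-F}\le\sum_je^{-\ell_j}\le Ce^{-F}$$
with $C$ absolute.

Place the mass $e^{-\ell_j(0)}$ uniformly on the circle of radius $e^{-\ell_j'/2}$. The total mass lies in $[1,C]$; normalize it to obtain $\mu$. The radii are bounded below, so Bishop's theorem applies. Since $\int|z|^{2n}d\mu\asymp e^{-F(n)}=s_{n+1}^2$, the first assertion follows.

Part (i) follows from this and Corollary 2(a), because a concave sequence tending to infinity is nondecreasing.

For (ii), let $t_n=\log(1/s_n)$, so that $t_{2n}\le t_n+C$. Then $t_m\le t_n+Cm/n$ for all $m,n$. The sequence $t_m^*=\inf_n(t_n+Cm/n)$ is concave and nondecreasing, and $t_m\le t_m^*\le t_m+C$. Apply the first assertion to $e^{t_1^*-t_m^*}$. ∎

## 8. Proof of Theorem 4

Put
$$\kappa_j=\gamma\,\frac{1-\theta_j}{\theta_j},\qquad b_j=\frac1{2\pi^2}\Big(\frac1{\beta_j}+\frac1{\beta_j'}\Big),\qquad \Sigma=\sum_j\frac{b_j}{\kappa_j}=\frac\Gamma{2\pi^2\gamma}.$$
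The last equality uses $\beta_j+\beta_j'=1-\theta_j$. We must show that $\log(1/a_n)=\sqrt{2n/\Sigma}+O(\log n)$.

**The function $Q$ near a corner.** The coordinate
$$X+iY=\log\frac{\xi_j+w}{\xi_j-w}+\frac{i\pi}2$$
maps $\mathbb D$ onto the strip $0<Y<\pi$ and sends $\xi_j$ to $X=+\infty$. After relabelling $\beta_j,\beta_j'$ if necessary, the boundary arcs become $Y=\pi\beta_j+O(e^{-X})$ and $Y=\pi-\pi\beta_j'+O(e^{-X})$.

Let $w=\varphi(z)$ be near $\xi_j$. The theorem on conformal maps at Dini-smooth corners [13, Theorem 3.9] gives $|\varphi'(z)|\asymp|w-\xi_j|^{1-1/\theta_j}$. Koebe's theorem gives $1-|z|\asymp\operatorname{dist}(w,\partial\Omega)/|\varphi'(z)|$. Also $g(w,\varphi(0))\asymp|w-\xi_j|\asymp e^{-X}$. Therefore
$$Q(w)=\kappa_jX+\gamma\log\frac{|w-\xi_j|}{\operatorname{dist}(w,\partial\Omega)}+O(1). \tag{19}$$
The middle term is nonnegative, and $Q=\infty$ outside $\Omega$.

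**Upper bound for $a_n$.** Fix $X_0$ large. By (19), the set $\{Q<s\}$ is covered by a fixed compact set and, for each $j$, the set
$$X_0\le X\le s/\kappa_j+C,\qquad\pi\beta_j-Ce^{-X}\le Y\le\pi-\pi\beta_j'+Ce^{-X}.$$
By Dirichlet's principle, the capacity of this set is at most $\frac1{2\pi}\iint|\nabla v|^2\,dX\,dY$, where
$$v=\chi(X)\min\Big(1,\ \frac Y{\pi\beta_j-Ce^{-X}},\ \frac{\pi-Y}{\pi\beta_j'-Ce^{-X}}\Big).$$
Here $\chi$ equals $1$ on the indicated range of $X$, and falls linearly to $0$ over a unit interval at each end. This bound equals $b_js/\kappa_j+O(1)$.

Capacity is subadditive, so $\mathcal C(s)\le\Sigma s+C$. By (18), $\Phi(n)\ge\sqrt{2n/\Sigma}-C$. Since $\Phi(n)=O(n)$, (4) gives
$$\log(1/a_n)\ge\sqrt{2n/\Sigma}-O(\log n).$$

**Lower bound for $a_n$.** Let $t=\sqrt{2n/\Sigma}$ be large. Put $h_j=\pi\beta_j+1/t$ and $h_j'=\pi\beta_j'+1/t$. Consider the measure equal to $dX/(2\pi h_j)$ on the line $Y=h_j$, and to $dX/(2\pi h_j')$ on the line $Y=\pi-h_j'$. Its Green potential in the strip is
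$$\min\big(1,\ Y/h_j,\ (\pi-Y)/h_j'\big)\le1 .$$
Let $\nu_j$ be its restriction to $2\log t\le X\le t/\kappa_j$, transported to $\mathbb D$, and let $\nu=\sum_j\nu_j$.

The measure $\nu_j$ has mass $O(t)$ and lies within distance $O(t^{-2})$ of $\xi_j$. So $G\nu_j=O(1/t)$ outside any fixed neighbourhood of $\xi_j$, and $\sup G\nu\le1+O(1/t)$.

On the support of $\nu_j$ we have $w\in\Omega$ and $\operatorname{dist}(w,\partial\Omega)\ge c|w-\xi_j|/t$. By (19), $Q\le\kappa_jX+C\log t$ there. Hence
$$\nu(\mathbb D)=\Sigma t+O(\log t),\qquad\int Q\,d\nu\le\tfrac12\Sigma t^2+O(t\log t).$$
Apply (15) with $\sigma=\nu/\nu(\mathbb D)$ and $\varepsilon=1/t$. Since $n=\frac12\Sigma t^2$,
$$\log\frac1{a_n}\le\frac{\Sigma t^2+O(t\log t)}{\Sigma t+O(\log t)}+C\log t=t+O(\log t).\qquad∎$$
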